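\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\bbd{\mathbb D}
\def\bbt{\mathbb T}
\def\bbz{\mathbb Z}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cG{\mathcal G}

\newenvironment{pf}{\noindent{\bf Proof.~~}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\title{The Operator Valued Autoregressive Filter Problem in Several Variables and with a Single Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geronimo and Woerdeman solved the operator valued two-variable autoregressive filter problem for spectral densities having both a left and a right stable factor. We give necessary and sufficient conditions for the existence of a single factor; for matrices they form a finite completion problem of explicit size. We also extend their commutativity criterion to any number of variables and determine exactly which filters it describes. Once the index set may be enlarged in one direction, the extended criterion is necessary as well as sufficient for positive definite extendability.
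\end{abstract}

\section{Introduction}

The autoregressive filter problem is to find a stable polynomial $p$ whose spectral density $p^{*-1}p^{-1}$ has finitely many prescribed Fourier coefficients. In one variable the only obstruction is the positivity of a Toeplitz matrix. In several variables positivity does not even guarantee a positive extension \cite{CP,Rud} (see \cite{BW,KLTS} for later developments). Geronimo and Woerdeman solved the scalar two-variable problem by a rank condition \cite{GW1}, and recast it as a commutativity condition in order to treat operator coefficients \cite{GW2}. The scalar two-variable theory has since reached polynomials with zeros on the torus \cite{Kn2} and polynomials that are zero free only on a face of the bidisk \cite{GI,GIK}.

To our knowledge, two restrictions in \cite[Theorem 2.1]{GW2} have remained. First, that theorem asks for two stable polynomials $p$ and $r$ with $p^{*-1}p^{-1}=r^{-1}r^{*-1}$. A filter needs only $p$, and already for $2\times2$ matrices $r$ may fail to exist. Second, the number of variables is two. In more variables the only solved case we know of is that of scalar symmetric polynomials of degree one \cite{GWW}. Entropy methods \cite{RKL} apply in every dimension, but do not produce a stable factor.

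We remove the first restriction in Theorem \ref{main2}, by showing that every stable polynomial is a corner of one for which a second factor exists. Theorem \ref{main} addresses the second. It is a criterion in $d$ variables, made of $d(d-1)$ explicit matrix identities, whose case $d=2$ is the theorem of \cite{GW2}.

The identities are as follows. Let $n=(n_1,\ldots,n_d)$ have positive integer entries and put $\Lambda=\Lambda_n=\{k\in\bbz^d:0\le k\le n\}$. By {\it data of order $n$} we mean bounded operators $c_k$, $k\in\Lambda-\Lambda$, on a Hilbert space $\cH$. Put
$$\Gamma=(c_{k-l})_{k,l\in\Lambda},\qquad \check\Gamma=(c_{l-k})_{k,l\in\Lambda}.$$
Positive definite will always mean positive and invertible. If $G$ is a positive definite operator matrix indexed by $\Lambda$, call $X,Y\subseteq\Lambda$ {\it $G$-perpendicular} when the corresponding submatrices satisfy
\begin{equation}\label{perp}
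G_{X,Y}=G_{X,Z}\,G_{Z,Z}^{-1}\,G_{Z,Y},\qquad Z=X\cap Y.
\end{equation}
For $1\le s\le j\le d$ let
$$X_{sj}=\{k\in\Lambda:\ k_1+\cdots+k_{s-1}+k_j\ge1\}.$$
We say that $G$ has the {\it flag property} if $X_{ss}$ and $X_{sj}$ are $G$-perpendicular whenever $s<j$. Theorem \ref{main} leads to the following result on extensions.

\begin{thm}\label{intro}
Let $d\ge2$. For data of order $n$ the following are equivalent.
\begin{itemize}
\item[(i)] There exist $c_k$, $k\notin\Lambda-\Lambda$, so that $(c_{k-l})_{k,l\in\bbz^d}$ is a bounded positive definite operator on $l^2_\cH(\bbz^d)$.
\item[(ii)] There is a stable polynomial $p$, of some degree, so that $p^{*-1}p^{-1}$ has the Fourier coefficients $c_k$, $k\in\Lambda-\Lambda$.
\item[(iii)] For some $n_1'\ge n_1$ the data can be completed to data of order $(n_1',n_2,\ldots,n_d)$ whose matrices $\Gamma$ and $\check\Gamma$ are positive definite and have the flag property.
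\end{itemize}
In (ii) one may take $p$ of degree one in each of $z_2,\ldots,z_d$.
\end{thm}

For $d=2$ and $n_1'=n_1$, the implication (iii)$\Rightarrow$(i) is \cite[Theorem 1.1]{GW2}.

One case remains open. For $d\ge3$ and {\it prescribed} order we do not characterize all data that admit a stable $p$, since the filters in Theorem \ref{main} have an additional property. The transcendence found in \cite{GWW} indicates that polynomial conditions cannot describe all such data.

Section 2 contains the criterion in $d$ variables and the proof of Theorem \ref{intro}. Section 3 treats filters with a single factor.

\section{Operator valued autoregressive filters in $d$ variables}

Let $\bbd$ be the open unit disk and $\bbt$ the unit circle. A polynomial $p(z)=\sum_{k\in\Lambda}p_kz^k$ with $p_k\in B(\cH)$ has {\it degree at most $n$}. It is {\it stable} if $p(z)$ is invertible for all $z\in\overline\bbd^{\,d}$. We call a function $f$ on $\bbt^d$ {\it autoregressive} (AR) of order $n$ if $f=p^{*-1}p^{-1}$ for such a stable $p$. We call it {\it two-sided} if in addition $f=r^{-1}r^{*-1}$ with $r$ stable of degree at most $n$. Put $\check f(z)=f(\bar z)$. Since $r(\bar z)^*$ is stable exactly when $r$ is, $f$ is two-sided if and only if both $f$ and $\check f$ are AR. The function $f$ {\it matches} the data if $\hat f(k)=c_k$ for $k\in\Lambda-\Lambda$.

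For $S\subseteq\{1,\ldots,d\}$ write $z=(z_S,w)$. The {\it section} $f_S$ is
$$f_S(z_S)=\Big(\int f(z_S,w)\,w^{v-u}\,dw\Big)_{u,v\in\prod_{i\notin S}\{0,\ldots,n_i\}},$$
where $dw$ is normalized Haar measure. If $f$ matches the data, then $f_S$ matches the {\it regrouped} data, obtained by viewing $\Gamma$ as a Toeplitz matrix in the directions of $S$ only. The order of $f_S$ is always understood to be $(n_i)_{i\in S}$.

\begin{thm}\label{main}
For data of order $n$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ is positive definite, and $\Gamma$ and $\check\Gamma$ have the flag property.
\item[(ii)] The data are matched by a two-sided AR function $f$ of order $n$ whose sections $f_{\{1,\ldots,s\}\cup\{j\}}$, $1\le s<j\le d$, are two-sided AR as well.
\end{itemize}
The function $f$ is unique, and is given by \eqref{YW} and \eqref{unique} below.
\end{thm}

When $d=2$ the only section listed in (ii) is $f$ itself. With $k,l$ ranging over $\Lambda_{n-(1,1)}$ and $e_1,e_2$ the unit vectors, put
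$$\Phi=(c_{k-l}),\qquad\Phi_i=(c_{k-l-e_i}),\qquad\Psi=(c_{k-l-e_1+e_2}).$$
The flag properties of $\Gamma$ and $\check\Gamma$ then read
\begin{equation}\label{comm}
\Phi_1\Phi^{-1}\Phi_2^*=\Psi=\Phi_2^*\Phi^{-1}\Phi_1 .
\end{equation}
This is the commutativity condition of \cite[Theorem 2.1]{GW2} together with its formula for $c_{(-n_1,n_2)}$. There the corner $c_n$ is left free. In every dimension the flag properties do not involve $c_{\pm n}$, so only positivity restricts that corner.

Let $\cH^X$ denote the vectors in $\cH^\Lambda$ supported in $X$. In the inner product $\langle Gx,y\rangle$, equation \eqref{perp} says that $\cH^X\ominus\cH^{X\cap Y}$ is orthogonal to $\cH^Y$. Equivalently, the orthogonal projections onto $\cH^X$ and $\cH^Y$ commute. This reading of the scalar two-variable condition is in \cite{Kn1,GIK}, and a probabilistic counterpart goes back to Pickard \cite{Pi}. Joins of commuting projections commute, so the flag property holds as soon as the sets $\{k_i\ge1\}$ are pairwise perpendicular. Hence the $d$-variable problem is solvable whenever each of the $\binom d2$ regrouped two-variable problems has a two-sided solution.

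We need the Yule-Walker equation. For a positive definite $G$ indexed by a box there is a unique pair $(a,\sigma)$ with
\begin{equation}\label{YW}
Ga=\iota\sigma,\qquad a={\rm col}(a_k),\quad a_0=I,\qquad \iota={\rm col}(I,0,\ldots,0).
\end{equation}
Here $\sigma=([G^{-1}]_{00})^{-1}$. The vector $a\xi$ is the unique minimizer of $\langle Gx,x\rangle$ subject to $x_0=\xi$, and the minimum is $\langle\sigma\xi,\xi\rangle$. We identify $a$ with the polynomial $\sum a_kz^k$. If an AR function $f=p^{*-1}p^{-1}$ of order $n$ matches the data, then $\Gamma$ is positive definite and $fp=p^{*-1}$ is anti-analytic. Therefore $a=pp_0^{-1}$ and $\sigma=p_0^{*-1}p_0^{-1}$ solve \eqref{YW} for $G=\Gamma$, and
\begin{equation}\label{unique}
f=a^{*-1}\sigma a^{-1}.
\end{equation}
In particular, {\it at most one AR function of order $n$ matches given data of order $n$}.

We use two known one-variable results.

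\begin{thm}\label{onevar}
Let $d=1$.
\begin{itemize}
\item[(a)] If $\Gamma$ is positive definite, then its Yule-Walker polynomial $a$ is stable and \eqref{unique} matches the data.
\item[(b)] A trigonometric polynomial of degree at most $n$ with positive definite values in $B(\cH)$ equals $pp^*$ and $r^*r$ on $\bbt$, for some stable $p$ and $r$ of degree at most $n$.
\end{itemize}
\end{thm}

Part (a) is from \cite{GKW}; see also \cite[Section 2]{GW2}. Part (b) is the strictly positive case of the operator Fej\'er-Riesz theorem \cite{Ro,DR}. Thus a function of one variable is AR if and only if its inverse is a positive definite trigonometric polynomial of the right degree, and it is then two-sided.

\begin{lemma}\label{inv}
Let $a$ be a stable polynomial with $a(0)=I$ whose coefficients leave a closed subspace $\mathcal M$ invariant. Then $a(z)\mathcal M=\mathcal M$ for $z\in\overline\bbd^{\,d}$, so $a_{\mathcal M}=a|_{\mathcal M}$ is stable. If $\sigma_{\mathcal M}$ is the compression of $\sigma$ to $\mathcal M$, then the compression of $a^{*-1}\sigma a^{-1}$ to $\mathcal M$ is $a_{\mathcal M}^{*-1}\sigma_{\mathcal M}a_{\mathcal M}^{-1}$.
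\end{lemma}

\begin{pf}
The Taylor series of $a^{-1}$ converges on $\overline\bbd^{\,d}$, and its coefficients are polynomials in those of $a$. So $a(z)^{-1}$ leaves $\mathcal M$ invariant as well, and the assertions follow.
\end{pf}

As in \cite{BN,GW2}, we extend the data in one direction at a time. Let $d\ge2$ and let $\Gamma$ be positive definite. Write $\Lambda=\{0,\ldots,n_1\}\times\Lambda'$, numbering the coordinates of $\Lambda'$ by $2,\ldots,d$, and put
$$\cG=\cH^{\Lambda'},\qquad \cG_j=\cH^{\{u\in\Lambda':\,u_j\ge1\}},\quad j=2,\ldots,d.$$
View $\Gamma$ as a one-variable Toeplitz matrix over $B(\cG)$, and let $(A,\Sigma)$ solve its Yule-Walker equation. By Theorem \ref{onevar},
$$T(\zeta)=A(\zeta)^{*-1}\Sigma A(\zeta)^{-1},\qquad\zeta\in\bbt,$$
is the AR function matching these regrouped data. The next lemma passes the flag property from $d$ to $d-1$ variables and back.

\begin{lemma}\label{step}
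(a) The sets $X_{11}$ and $X_{1j}$ are $\Gamma$-perpendicular if and only if the coefficients of $A$ leave $\cG_j$ invariant.

(b) Suppose this holds for $j=2,\ldots,d$, and fix $\zeta\in\bbt$. Then $\Gamma$ has the flag property if and only if $T(\zeta)$ has it.
\end{lemma}

\begin{pf}
Give $\cH^\Lambda$ the inner product defined by $\Gamma$, and identify $\cG$ with the layer $k_1=0$. For $x\in\cG$ the column $Ax$ is the component of $x$ orthogonal to $\cH^{X_{11}}$.

(a) For $x\in\cG_j$ let $y$ be the component of $x$ orthogonal to $\cH^{X_{11}\cap X_{1j}}$. These vectors $y$ make up $\cH^{X_{1j}}\ominus\cH^{X_{11}\cap X_{1j}}$. Now $y\perp\cH^{X_{11}}$ if and only if $y=Ax$, and this happens if and only if $Ax\in\cH^{X_{1j}}$.

(b) For $s\ge2$ we have $X_{sj}=X_{11}\cup(\{0\}\times X'_{sj})$, where the $X'_{sj}$ are the sets defining the flag property on $\Lambda'$. For any $X'\subseteq\Lambda'$ there is an orthogonal decomposition
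$$\cH^{X_{11}\cup(\{0\}\times X')}=\cH^{X_{11}}\oplus A\cH^{X'},$$
and $\langle\Gamma Ax,Ay\rangle=\langle\Sigma x,y\rangle$. So the conditions on $\Gamma$ with $s\ge2$ say exactly that $\Sigma$ has the flag property. Next, $A(\zeta)^*T(\zeta)A(\zeta)=\Sigma$. By Lemma \ref{inv}, $A(\zeta)$ maps each space $\cH^{X'_{sj}}=\cG_2+\cdots+\cG_{s-1}+\cG_j$ onto itself. Hence $\Sigma$ has the flag property if and only if $T(\zeta)$ does.
\end{pf}

The following lemma is essentially the necessity argument of \cite{GW2}, which rests on the Gohberg-Heinig formula \cite{GH}. We include a direct proof.

\begin{lemma}\label{two}
Let $d=2$ and let $f$ be a two-sided AR function matching the data. Then $f_{\{1\}}$ and $f_{\{2\}}$ are AR, and $X_{11}$ and $X_{12}$ are $\Gamma$-perpendicular.
\end{lemma}

\begin{pf}
Put $m=n_2$, and write $p=\sum_{u=0}^mp_u(z_1)z_2^u$ and $r=\sum_{u=0}^mr_u(z_1)z_2^u$. For $z_1\in\bbt$ let ${\bf p}={\rm col}(p_u)_{u=0}^m$ and ${\bf r}={\rm col}(r_{m-u}^*)_{u=0}^m$. From $fp=p^{*-1}$ and $fr^*=r^{-1}$ we get
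$$f_{\{1\}}{\bf p}={\rm col}(p_0^{*-1},0,\ldots,0),\qquad f_{\{1\}}{\bf r}={\rm col}(0,\ldots,0,r_0^{-1}).$$
The leading and the trailing $m\times m$ blocks of the Toeplitz matrix $f_{\{1\}}$ are equal; let $E$ be their inverse. Block inversion gives
$$f_{\{1\}}^{-1}={\bf p}{\bf p}^*+(0\oplus E)={\bf r}{\bf r}^*+(E\oplus0).$$
Thus $E_{uv}-E_{u-1,v-1}=p_up_v^*-r_{m-u}^*r_{m-v}$ for $0\le u,v<m$, where entries with an index $-1$ are zero. Consequently $E$ is a trigonometric polynomial of degree at most $n_1$. By Theorem \ref{onevar}(b), $E=MM^*$ with $M$ stable of degree at most $n_1$. Then
$$f_{\{1\}}^{-1}=\widehat M\widehat M^*,\qquad \widehat M=\begin{pmatrix}p_0&0\\ {\rm col}(p_u)_{u=1}^m&M\end{pmatrix},$$
and $\widehat M$ is stable. So $f_{\{1\}}$ is AR, and $A=\widehat M\widehat M(0)^{-1}$ leaves $\cG_2$ invariant. Now apply Lemma \ref{step}(a). Exchanging the variables shows that $f_{\{2\}}$ is AR.
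\end{pf}

\noindent{\bf Proof of Theorem \ref{main}.}
We use induction on $d$, the case $d=1$ being Theorem \ref{onevar}. Let $d\ge2$. Applying Lemma \ref{two} to the sections $f_{\{1,j\}}$, we note first:
\begin{equation}\label{single}
\mbox{if $f$ is as in (ii), then every $f_{\{j\}}$ is AR; in particular $f_{\{1\}}=T$.}
\end{equation}

Assume (i).

{\it Step 1: $T(\zeta)$ is multilevel Toeplitz.} By Lemmas \ref{step}(a) and \ref{inv}, the compression of $T$ to $\cG_j$ is AR of order $n_1$. Let $J$ be the unitary on $\cG$ that reverses the index set, $u\mapsto(n_2,\ldots,n_d)-u$. The function $JT(\bar\zeta)J$ is AR and matches the regrouped data of $\check\Gamma$, so it plays the role of $T$ for $\check\Gamma$. Since $\check\Gamma$ has the flag property, the compression of $T$ to $J\cG_j=\cH^{\{u_j\le n_j-1\}}$ is AR of order $n_1$ too.

Identify the two compressions by the translation $u\mapsto u+e_j$. They match the same data, because $\Gamma$ is Toeplitz in direction $j$, and so they are equal. As this holds for $j=2,\ldots,d$, the matrix $T(\zeta)$ is the Toeplitz matrix of data of order $(n_2,\ldots,n_d)$.

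By Lemma \ref{step}(b), applied to $\Gamma$ and to $\check\Gamma$, both $T(\zeta)$ and its reflection $JT(\zeta)J$ have the flag property. The induction hypothesis gives, for each $\zeta\in\bbt$, a function $f^\zeta$ on $\bbt^{d-1}$ satisfying (ii) for $T(\zeta)$.

{\it Step 2: the functions $f^\zeta$ form one two-sided AR function.} Let $(a',\sigma)$ solve the Yule-Walker equation for $\Sigma$. Then $a=Aa'$ and $\sigma$ solve it for $\Gamma$. Write $z=(\zeta,w)$. The coefficients of $a(\zeta,w)$ with respect to $w$ form the column ${\bf a}(\zeta)=A(\zeta)a'$.

For $|\zeta|\le1$, Lemma \ref{inv} shows that the invertible operator $A(\zeta)$ maps $\cG_2+\cdots+\cG_d=\cH^{\Lambda'\setminus\{0\}}$ onto itself. So $A(\zeta)$ is block lower triangular with respect to $\cH\oplus\cH^{\Lambda'\setminus\{0\}}$, and its upper left entry $\alpha(\zeta)=a(\zeta,0)$ is invertible. For $\zeta\in\bbt$ this yields
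$$T(\zeta){\bf a}(\zeta)=A(\zeta)^{*-1}\iota\sigma=\iota\,\alpha(\zeta)^{*-1}\sigma .$$
Hence ${\bf a}\alpha^{-1}$ and $\alpha^{*-1}\sigma\alpha^{-1}$ solve the Yule-Walker equation for $T(\zeta)$. It follows that $a(\zeta,\cdot)$ is stable and, by \eqref{unique},
\begin{equation}\label{slice}
f^\zeta(w)=a(\zeta,w)^{*-1}\sigma\,a(\zeta,w)^{-1}.
\end{equation}

We show that $a$ is stable. For $|\zeta|\le1$ let $\sum_ug_u(\zeta)w^u$ be the inverse of $a(\zeta,w)$ as a formal power series in $w$. Each $g_u$ is a noncommutative polynomial in $\alpha^{-1}$ and the entries of ${\bf a}$, so it is analytic on $\overline\bbd$. By compactness, $a$ is invertible on $\bbt\times(t\overline\bbd)^{d-1}$ for some $t>1$. Cauchy's estimates give $\|g_u\|\le Ct^{-(u_2+\cdots+u_d)}$ on $\bbt$, and the maximum principle gives the same on $\overline\bbd$. The series therefore converges on $\overline\bbd^{\,d}$ to an inverse of $a$.

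Thus $f=a^{*-1}\sigma a^{-1}$ is AR. By \eqref{slice} we have $f_{\{1\}}=T$, so $f$ matches the data. The same argument for $\check\Gamma$ gives an AR function whose slice at $\zeta$ is the AR function with Toeplitz matrix $JT(\bar\zeta)J$. As $f^{\bar\zeta}$ is two-sided, that slice is $w\mapsto f^{\bar\zeta}(\bar w)$. So $\check f$ is AR, and $f$ is two-sided.

{\it Step 3: the sections.} Let $S=\{1,\ldots,s\}\cup\{j\}$ with $1\le s<j$ and $|S|<d$. The flag conditions for the data regrouped along $S$ are among those assumed. By induction these data are matched by a function $g$ as in (ii), and $g_{\{1\}}=T$ by \eqref{single}. So $g(\zeta,\cdot)$ is an AR function matching the data $T(\zeta)$ regrouped along $S\setminus\{1\}$. The function $f_S(\zeta,\cdot)=(f^\zeta)_{S\setminus\{1\}}$ matches the same data. It is AR as well: by (ii) for $f^\zeta$ if $s\ge2$, and by \eqref{single} for $f^\zeta$ if $s=1$. Uniqueness gives $f_S=g$. This proves (ii).

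Conversely, assume (ii). Then $\Gamma$ is positive definite. Since $\check f$ satisfies (ii) for the data $c_{-k}$, it is enough to show that $\Gamma$ has the flag property. Lemma \ref{two}, applied to $f_{\{1,j\}}$, shows that $X_{11}$ and $X_{1j}$ are $\Gamma$-perpendicular for $j=2,\ldots,d$. The function $f(1,\cdot)$ satisfies (ii) in $d-1$ variables, and its Toeplitz matrix is $T(1)$ by \eqref{single}. By induction $T(1)$ has the flag property, and Lemma \ref{step}(b) completes the proof. \hfill$\Box$

\medskip

The condition on the sections cannot be dropped when $d\ge3$. For $p=1-s(z_1+z_2+z_3)$ with $0<s<1/3$, the formulas in \cite[Section 2]{GWW} show that $f_{\{1\}}$ is irrational, contrary to \eqref{single}. The condition does hold for the following family.

\begin{example}\label{star}\rm
Let $g(z_1)$ be a $B(\cH)$-valued AR function of order $m_1$. For $j=2,\ldots,d$ let $q_j(z_1,z_j)$ be any stable scalar polynomial of degree at most $(m_j,n_j)$. Then
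$$f=g\prod_{j=2}^d|q_j|^{-2}$$
satisfies (ii) of Theorem \ref{main} for the order $(m_1+\cdots+m_d,n_2,\ldots,n_d)$.

Indeed, scalar AR functions are two-sided. So by Lemma \ref{two} the section $K_j(z_1)$ of $|q_j|^{-2}$ is AR of order $m_j$. For $1\in S$ we have
$$f_S=\Big(g\otimes\bigotimes_{j\notin S}K_j\Big)\prod_{j\in S\setminus\{1\}}|q_j|^{-2}.$$
The inverse of the expression in parentheses is a positive definite trigonometric polynomial in $z_1$ of degree at most $m_1+\sum_{j\notin S}m_j$. Multiplying its two factors from Theorem \ref{onevar}(b) by $\prod_{j\in S\setminus\{1\}}q_j$ shows that $f_S$ is two-sided AR.
\end{example}

The next proof combines a perturbation of Fej\'er means, as used by Dritschel \cite{Dr}, with Kronecker's substitution, known in filter design as the helix transform \cite{Cl}.

\medskip

\noindent{\bf Proof of Theorem \ref{intro}.}
Theorem \ref{main} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i), say $(c_{k-l})_{k,l\in\bbz^d}\ge\delta I$ with $\delta>0$. Put
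$$|n|=n_1+\cdots+n_d,\qquad |k'|=|k_2|+\cdots+|k_d|,\qquad\kappa=\sum_{k\in\Lambda-\Lambda}\|c_k\|\ge\delta.$$
Choose an integer $L>3|n|\kappa/\delta$, and let $\rho=L/(L+1)$ and $\phi(k)=\prod_i\max\{0,1-|k_i|/L\}$. The Fej\'er mean $\sum_k\phi(k)c_kz^k$ is at least $\delta I$ on $\bbt^d$. For $k\in\Lambda-\Lambda$ we have
$$0\le\rho^{-|k'|}-\phi(k)\le(e^{|n|/L}-1)+|n|/L\le3|n|/L.$$
Therefore
$$h(z)=\sum_{k\in\Lambda-\Lambda}\rho^{-|k'|}c_kz^k+\sum_{k\notin\Lambda-\Lambda}\phi(k)c_kz^k$$
is a positive definite trigonometric polynomial, with frequencies in the box $|k_i|<L$.

Put $m_j=(2L)^{j-1}$ for $j\ge2$, and $\nu(k)=k_1-\sum_{j\ge2}m_jk_j$. The map $\nu$ is injective on that box. So for $k\in\Lambda-\Lambda$ the positive definite function $h(\zeta,\zeta^{-m_2},\ldots,\zeta^{-m_d})$ has the Fourier coefficient $\rho^{-|k'|}c_k$ at $\nu(k)$. Let $m_1\ge n_1$ be the largest value of $|\nu|$ on $\Lambda-\Lambda$. By Theorem \ref{onevar}(a) there is an AR function $g$ of order $m_1$ with $\hat g(\nu(k))=\rho^{-|k'|}c_k$ for $k\in\Lambda-\Lambda$.

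Now take $f$ as in Example \ref{star} with
$$q_j=\frac{1-\rho z_1^{m_j}z_j}{\sqrt{1-\rho^2}},\qquad\mbox{so that}\qquad |q_j|^{-2}=\sum_{t\in\bbz}\rho^{|t|}z_1^{m_jt}z_j^t .$$
Then $\hat f(k)=\rho^{|k'|}\hat g(\nu(k))=c_k$ for $k\in\Lambda-\Lambda$. By Theorem \ref{main}, the Fourier coefficients of $f$ satisfy (iii) with $n_1'=m_1+\cdots+m_d$. The stable factor of $f$ has degree one in $z_2,\ldots,z_d$. \hfill$\Box$

\medskip

The proof also gives the bound $n_1'\le(|n|+d)(2L)^{d-1}$.

\section{Autoregressive filters with a single factor}

We begin with a filter that \eqref{comm} does not detect.

\begin{example}\rm
Let $n=(1,1)$, let $E_{ij}$ be the $2\times2$ matrix units, and let $p=I-(z_1+z_2)E_{12}$. This polynomial is stable, and
$$p^{*-1}p^{-1}=\begin{pmatrix}1&z_1+z_2\\ \bar z_1+\bar z_2&1+|z_1+z_2|^2\end{pmatrix}.$$
Here $\Phi={\rm diag}(1,3)$, $\Phi_1=E_{21}$ and $\Phi_2^*=E_{12}$. Thus $\Phi_1\Phi^{-1}\Phi_2^*=E_{22}$, whereas $\Phi_2^*\Phi^{-1}\Phi_1=\frac13E_{11}$.
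\end{example}

The missing factor can always be supplied on a larger space, in any number of variables. The first construction below is modelled on Sch\"affer's matrix for the unitary dilation of a contraction \cite{Sc}. The second uses the adjugate to stop it after three steps.

\begin{proposition}\label{dil}
Let $p$ be a stable $B(\cH)$-valued polynomial of degree at most $n$ in $d$ variables. There exist a Hilbert space $\cK\supseteq\cH$ and stable $B(\cK)$-valued polynomials $P$ and $R$ of degree at most $n'$ so that
$$P(z)|_\cH=p(z),\qquad PP^*=R^*R\ \mbox{ on }\bbt^d .$$
One may take $n'=n$. If $\dim\cH=N<\infty$, one may instead take $n'=Nn$ and $\dim\cK=N(|\Lambda|+2)$.
\end{proposition}

\begin{pf}
Let ${\bf p}={\rm col}(p_k)_{k\in\Lambda}$ and $v(z)={\rm row}(z^kI)_{k\in\Lambda}$, so that $p=v{\bf p}$. Put
$$b(z)=v(z)\big(\|{\bf p}\|^2I-{\bf p}{\bf p}^*\big)^{1/2},\qquad\mu=|\Lambda|^{1/2}\|{\bf p}\|.$$
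Then $b$ is a polynomial of degree at most $n$ with values in $B(\cH^\Lambda,\cH)$, and
\begin{equation}\label{defect}
pp^*+bb^*=\mu^2I\quad\mbox{on }\bbt^d .
\end{equation}
Let $\tilde b$ be the polynomial that equals $z^nb^*$ on $\bbt^d$. On the space $\cK=\cH\oplus\cH^\Lambda\oplus\cH\oplus\cH^\Lambda\oplus\cdots$ define
$$P=\begin{pmatrix}p&b\\&\mu I&\tilde b\\&&\mu I&b\\&&&\ddots&\ddots\end{pmatrix},\qquad
R=\begin{pmatrix}\mu I&b\\&\mu I&\tilde b\\&&\mu I&b\\&&&\ddots&\ddots\end{pmatrix},$$
with $b$ and $\tilde b$ alternating along the superdiagonal. On $\bbt^d$ both $PP^*$ and $R^*R$ are tridiagonal, with superdiagonal $\mu b,\mu\tilde b,\mu b,\ldots$. Their first diagonal entries agree by \eqref{defect}. The remaining ones agree because $\tilde b\tilde b^*=b^*b$ and $bb^*=\tilde b^*\tilde b$.

Since $p$ is invertible on $\bbt^d$, equation \eqref{defect} gives $\|b\|=\|\tilde b\|\le\mu'$ on $\bbt^d$ for some $\mu'<\mu$. By the maximum principle both norms are at most $\mu'$ on $\overline\bbd^{\,d}$. So $R$ is stable, and so is the matrix obtained by deleting its first row and column. As $p$ is stable, $P$ is stable too.

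Now let $\dim\cH=N<\infty$. Put $q=\det p$ and let $p^\sharp$ be the adjugate of $p$, so that $p^\sharp p=qI$. Both are stable, of degrees at most $Nn$ and $(N-1)n$. On $\cK=\cH\oplus\cH^\Lambda\oplus\cH$ define, for $z\in\bbt^d$,
$$P=\begin{pmatrix}p&b&0\\0&\mu I&z^{Nn}b^*\\0&0&p^\sharp\end{pmatrix},\qquad
R=\begin{pmatrix}\mu I&b&0\\0&\mu I&\mu^{-1}z^{Nn}(p^\sharp b)^*\\0&0&\mu^{-1}qI\end{pmatrix}.$$
These are polynomials of degree at most $Nn$. They are triangular with stable diagonal entries, hence stable. Multiplying out gives
$$PP^*=\begin{pmatrix}\mu^2I&\mu b&0\\ \mu b^*&\mu^2I+b^*b&z^{Nn}(p^\sharp b)^*\\0&\bar z^{Nn}p^\sharp b&p^\sharp p^{\sharp*}\end{pmatrix}=R^*R .$$
For the last diagonal entry of $R^*R$ we used
$$\mu^{-2}\big(p^\sharp bb^*p^{\sharp*}+|q|^2I\big)=\mu^{-2}p^\sharp(bb^*+pp^*)p^{\sharp*}=p^\sharp p^{\sharp*}.$$
This completes the proof.
\end{pf}

We can now solve the two-variable problem with no reference to a second factor. The conditions involve neither an unknown polynomial nor a stability test. Below, $P_\cH$ is the orthogonal projection onto $\cH$.

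\begin{thm}\label{main2}
Let $d=2$ and let data of order $n$ be given. There exists a stable polynomial $p$ of degree at most $n$ so that $p^{*-1}p^{-1}$ matches the data if and only if there exist a Hilbert space $\cK\supseteq\cH$, an order $n'\ge n$, and data $\tilde c_k\in B(\cK)$ of order $n'$ so that
\begin{itemize}
\item[(i)] their Toeplitz matrix $\widetilde\Gamma$ is positive definite, and $P_\cH\tilde c_k|_\cH=c_k$ for $k\in\Lambda_n-\Lambda_n$;
\item[(ii)] they satisfy the commutativity relations \eqref{comm};
\item[(iii)] $P_\cH\,([\widetilde\Gamma^{-1}]_{00})^{-1}|_\cH=([\Gamma^{-1}]_{00})^{-1}$.
\end{itemize}
The equivalence remains true if one requires $n'=n$. If $\dim\cH=N<\infty$, it also remains true if one instead requires
$$n'=Nn,\qquad\dim\cK=N\big((n_1+1)(n_2+1)+2\big).$$
\end{thm}

Condition (iii) says that the added channels and lags do not improve the prediction of the given channels. The case $\cK=\cH$, $n'=n$ is the criterion of \cite{GW2}. For matrix data the last statement gives a positive definite completion problem whose size depends only on $N$ and $n$, as \cite{GW1} does for scalar data.

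\medskip

\begin{pf}
Assume (i)--(iii). By (i), $\Gamma$ is positive definite. Let $(a,\sigma)$ and $(\tilde a,\tilde\sigma)$ solve \eqref{YW} for $\Gamma$ and $\widetilde\Gamma$. By Theorem \ref{main}, $\tilde a$ is stable and $F=\tilde a^{*-1}\tilde\sigma\tilde a^{-1}$ matches the data $\tilde c_k$.

Let $\xi\in\cH$, and regard $a\xi$ as a vector in $\cK^{\Lambda_{n'}}$ by padding it with zeros. Its entry at $0$ is $\xi$, and by (i) and (iii)
$$\langle\widetilde\Gamma a\xi,a\xi\rangle=\langle\Gamma a\xi,a\xi\rangle=\langle\sigma\xi,\xi\rangle=\langle\tilde\sigma\xi,\xi\rangle .$$
So $a\xi$ attains the minimum that characterizes $\tilde a\xi$, and therefore $\tilde a\xi=a\xi$. Thus the coefficients of $\tilde a$ leave $\cH$ invariant and $\tilde a|_\cH=a$. By Lemma \ref{inv}, $a$ is stable and $P_\cH F|_\cH=a^{*-1}\sigma a^{-1}$. This function matches the data by (i), so $p=a\sigma^{-1/2}$ is a solution.

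Conversely, let $p$ be a solution. Take $P$ and $R$ from either construction in Proposition \ref{dil}, and put
$$F=P^{*-1}P^{-1}=R^{-1}R^{*-1},\qquad\tilde c_k=\hat F(k).$$
Then $F$ is a two-sided AR function of order $n'$. By Theorem \ref{main}, $\widetilde\Gamma$ is positive definite and (ii) holds. Since $P(z)^{-1}|_\cH=p(z)^{-1}$, we have $P_\cH F|_\cH=p^{*-1}p^{-1}$, which gives (i). Finally, $\tilde\sigma=P(0)^{*-1}P(0)^{-1}$ has the compression $p(0)^{*-1}p(0)^{-1}=\sigma$, and this is (iii).
\end{pf}

The assumption $d=2$ was used only to pass between \eqref{comm} and the existence of a two-sided $F$. So in every dimension the problem with a single factor is solvable if and only if some data satisfying (i) and (iii) are matched by a two-sided AR function of order $n'$. By Theorem \ref{main}, the flag property of $\widetilde\Gamma$ and of its reflection is sufficient for this.

\end{document}
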